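\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,indentfirst}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{propc}{Proposition C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\begin{document}
\title{Torsion Curves for Line Bundles\\ on Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a line bundle on a complex rational surface which is orthogonal to an ample class is torsion on the normalization of a curve through any finite number of general points. It follows that a line bundle on a rational surface which has degree zero on infinitely many curves is torsion on infinitely many of them, and that a nowhere torsion line bundle is pseudoeffective up to sign.

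For the plane blown up at $n$ very general points, we deduce that the canonical bundle is nowhere torsion exactly when $n \leq 9.$
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex projective variety and let $L$ be a line bundle on $X.$ A curve $B \subset X$ is a \textit{torsion curve} for $L$ if the pullback of $L$ to the normalization of $B$ has finite order. When no such curve exists, $L$ is called \textit{nowhere torsion}; this notion is due to Ito and Olander (see Theorem 4.4 in \cite{IZZ}). Our subject is the existence of torsion curves when $X$ is a rational surface.

The problem has two other forms. The torsion curves are the images of the complete curves in the $\mathbb{G}_{m}$-torsor $L^{\times}$ obtained from $L$ by deleting the zero section. They are also the curves which support a coherent sheaf $\mathcal{F}$ with $\mathcal{F} \otimes L \simeq \mathcal{F}.$ For $L=K_{X},$ the absence of such sheaves is the starting point of the Bondal--Orlov reconstruction theorem \cite{BO}.

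A torsion curve must satisfy $L \cdot B=0.$ Over $\overline{\mathbb{F}}_{p}$ this is also sufficient, a fact which underlies Artin's contraction theorem over that field \cite{Art} and Moret-Bailly's solution of Skolem problems \cite{MB}. Over $\mathbb{C}$ it is sufficient when $B$ is rational, and Ito, Zeng and Zeng have shown that a line bundle on a proper toric variety is nowhere torsion precisely when it has nonzero degree on every curve (Theorem 4.4 in \cite{IZZ}).

For other rational surfaces a dimension count points the opposite way. Curves of geometric genus $g$ are expected to move in families of dimension $g-1-K_{X} \cdot B,$ whereas being a torsion curve imposes $g$ conditions. This predicts no torsion curves at all when $K_{X} \cdot B \geq 0.$ As far as we know, their existence was undecided already for the canonical bundle of the plane blown up at ten very general points.

Our main result shows that the prediction fails.

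\begin{thma}
Let $X$ be a smooth projective rational surface, and let $L$ be a line bundle on $X$ such that neither $L$ nor $-L$ is pseudoeffective.
\begin{itemize}
\item[(i)] There are a normal projective surface $\overline{X},$ a finite set $\Sigma \subset \overline{X},$ and a birational morphism $u:\overline{X}-\Sigma \rightarrow X$ such that $u^{\ast}L$ has finite order.
\item[(ii)] There is a dense open set $X^{\circ} \subset X$ each of whose finite subsets lies on a torsion curve for $L.$
\end{itemize}
\end{thma}

The hypothesis says exactly that $L$ is nontrivial and orthogonal to some ample class. Pseudoeffective line bundles can be handled by Zariski decomposition, and we obtain a numerical criterion valid for every $L.$

\begin{thmb}
For a line bundle $L$ on a smooth projective rational surface, the following are equivalent.
\begin{itemize}
\item[(i)] $L$ has degree zero on infinitely many curves.
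\item[(ii)] $L$ has infinitely many torsion curves.
\item[(iii)] A general point of $L^{\times}$ lies on a complete curve.
\end{itemize}
\end{thmb}

Together these give the following counterpart of the toric theorem.

\begin{propc}
If $L$ is a nowhere torsion line bundle on a smooth projective rational surface, then $L$ or $-L$ is pseudoeffective, and $L$ has nonzero degree on all but finitely many curves.
\end{propc}

The finitely many exceptions do occur, as the case $n=9$ of the next result shows.

\begin{thmd}
Let $X_{n}$ be the blow-up of $\PP^{2}$ at $n$ very general points.
\begin{itemize}
\item[(i)] If $n \leq 9,$ then $K_{X_{n}}$ is nowhere torsion.
\item[(ii)] If $n \geq 10,$ then any finite set of general points of $X_{n}$ lies on a torsion curve for $K_{X_{n}}.$
\end{itemize}
In particular, $X_{n}$ carries a coherent sheaf $\mathcal{F} \simeq \mathcal{F} \otimes K_{X_{n}}$ with positive-dimensional support if and only if $n \geq 10.$
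\end{thmd}

Here is an outline of the proof of Theorem A. A standard way to find complete curves in an open variety is to compactify it with a boundary of codimension 2; see \cite{Ben} for a recent instance. Accordingly, we look for a rational section of a power of $L$ whose zeros and poles, on some blow-up of $X,$ can be contracted to points of a projective surface.

We may assume that $X$ dominates $\PP^{2}.$ Zariski decomposition then produces a section whose zeros are exceptional over $\PP^{2}$ and whose poles lie on a negative definite curve $\Theta.$ This curve can be contracted analytically, but it may have large genus, and there is an obstruction to projectivity in the Picard group of a thickening of $\Theta.$

The main step is to move this obstruction to a curve on which it vanishes. Every multiple of the obstruction can be represented by a bounded number of jets of bounded order transverse to $\Theta,$ and all of these jets lie on a single rational plane curve $D$ of bounded degree. We alter the section so that it vanishes along $D$ with a very small weight. Once zeros and poles have been separated, the exceptional curves over the jets cancel the obstruction along $\Theta,$ and $D$ has become a smooth rational curve of negative self-intersection. The facts about thickenings and contractions used here go back to Artin \cite{Art} and Lipman \cite{Lip}, and are recalled in Sections \ref{prelim} and \ref{series}. The construction itself occupies Section \ref{constr}.

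The argument depends on the supply of rational curves in the plane, and it does not allow us to prescribe the class of the torsion curves. We do not know whether Theorem A holds for all surfaces with $CH_{0}=\mathbb{Z},$ or whether its second part holds for rationally connected varieties of higher dimension.

\bigskip

\textbf{Notation and Conventions:} The ground field is $\mathbb{C}.$ Curves are integral and projective, and surfaces are smooth and projective unless we say otherwise. Line bundles are identified with divisor classes and written additively. If $\sigma:Y \rightarrow \PP^{2}$ is a birational morphism, then $h$ denotes the pullback of the class of a line and $\Exc(\sigma)$ the union of the contracted curves. A $\QQ$-divisor on $Y$ is called \textit{exceptional} if it is supported on $\Exc(\sigma).$

\section{Preliminaries on Negative Definite Curves}
\label{prelim}
\subsection{Numerical properties}
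Fix a surface $Y.$

\medskip

\textbf{Definition:} A \textbf{negative configuration} on $Y$ is a finite, possibly empty, union of curves whose intersection matrix is negative definite.

\begin{lem}
\label{numer}
Let $\Theta$ be a negative configuration.
\begin{itemize}
\item[(i)] There is an effective divisor $W$ with support $\Theta$ such that $W \cdot G<0$ for every curve $G \subset \Theta.$
\item[(ii)] For each nef $\QQ$-divisor $M$ there is an effective $\QQ$-divisor $Z$ supported on $\Theta$ such that $M+Z$ is nef and has degree zero on every curve of $\Theta.$ If a curve $G \not\subset \Supp Z$ satisfies $(M+Z) \cdot G=0,$ then $M \cdot G=0$ and $G$ is disjoint from $\Supp Z.$
\end{itemize}
\end{lem}
\begin{proof}
A $\QQ$-divisor $Z$ supported on $\Theta$ can be given arbitrary rational degrees on the curves of $\Theta.$ If none of these is positive then $Z$ is effective, since its negative part $Z^{-}$ satisfies $0 \geq Z \cdot Z^{-} \geq -(Z^{-})^{2}.$ For (i), prescribe the degrees $-1$ and clear denominators. For (ii), prescribe the degrees $-M \cdot G,$ and note that $M \cdot G$ and $Z \cdot G$ are both nonnegative when $G \not\subset \Supp Z.$
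\end{proof}

In particular, the support of $Z$ in (ii) contains every curve of $\Theta$ on which $M$ is positive.

\subsection{Line bundles on thickenings}
Effective divisors will be regarded as subschemes of $Y.$

\begin{lem}
\label{thick}
Let $\Theta$ be a negative configuration.
\begin{itemize}
\item[(i)] There is an effective divisor $W$ with support $\Theta$ such that the restriction map $\Pic(jW) \rightarrow \Pic(W)$ is injective for all $j \geq 1.$
\item[(ii)] If $\Theta$ is a smooth rational curve, then for all $j \geq 1$ every line bundle of degree zero on $j\Theta$ is trivial.
\end{itemize}
\end{lem}
\begin{proof}
Let $W_{0}$ be as in (i) of Lemma \ref{numer}. Then $\OO_{W_{0}}(-W_{0})$ is ample, so there is $i_{0} \geq 1$ with $H^{1}(\OO_{W_{0}}(-iW_{0}))=0$ for $i \geq i_{0}.$ The exact sequence
$$0 \rightarrow \OO_{W_{0}}(-iW_{0}) \rightarrow \OO^{\ast}_{(i+1)W_{0}} \rightarrow \OO^{\ast}_{iW_{0}} \rightarrow 1$$
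shows that $\Pic((i+1)W_{0}) \rightarrow \Pic(iW_{0})$ is injective for these $i,$ and we put $W=i_{0}W_{0}.$ In the situation of (ii) we can take $W_{0}=\Theta$ and $i_{0}=1.$
\end{proof}

\subsection{Exceptional curves over the plane}
Let $\sigma:Y \rightarrow \PP^{2}$ be a birational morphism. We need the following special case of a theorem of Lipman.

\begin{thm}
\label{lipman}
\textnormal{(Theorem 12.1 in \cite{Lip})} If $T$ is a divisor of nonnegative degree on every exceptional curve, then $R^{1}\sigma_{\ast}\OO_{Y}(T)=0$ and the map $\sigma^{\ast}\sigma_{\ast}\OO_{Y}(T) \rightarrow \OO_{Y}(T)$ is surjective. \hfill \qedsymbol
\end{thm}

\begin{cor}
\label{exc}
Let $V$ be an effective exceptional divisor.
\begin{itemize}
\item[(i)] $H^{1}(\OO_{V}(T))=0$ for every nef divisor $T$ on $Y.$
\item[(ii)] A line bundle on $V$ of degree zero on each component is trivial.
\end{itemize}
\end{cor}
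\begin{proof}
The fibres of $\sigma$ have dimension at most 1, so $R^{1}\sigma_{\ast}\OO_{V}(T)$ is a quotient of $R^{1}\sigma_{\ast}\OO_{Y}(T).$ This gives (i). In particular $H^{1}(\OO_{V})=0,$ and then line bundles on $V$ are determined by their degrees (Theorem 1.7 in \cite{Art}).
\end{proof}

\section{Results on Linear Series on Surfaces}
\label{series}
\subsection{Zariski decomposition}
We use the following facts, for which we refer to Theorem 2.3.19, Corollary 2.3.22 and Section 2.2C of \cite{Laz}.

\begin{thm}
\label{zariski}
A pseudoeffective $\QQ$-divisor $M$ on a surface can be written as $A+N,$ where $A$ is a nef $\QQ$-divisor, $N$ is an effective $\QQ$-divisor supported on a negative configuration, and $A$ has degree zero on each component of $N.$ One has $\vol(M)=A^{2}.$ The volume is a continuous function of the real numerical class, and it is positive exactly on the big cone. \hfill \qedsymbol
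\end{thm}

\subsection{Semiampleness}
Let $M$ be a nef and big $\QQ$-divisor on a surface $Y.$

\medskip

\textbf{Definition:} The \textbf{null locus} $\Null(M)$ is the union of the curves on which $M$ has degree zero.

\medskip

By the Hodge index theorem, $\Null(M)$ is a negative configuration.

\begin{lem}
\label{ample}
If a $\QQ$-divisor $T$ has positive degree on every curve of $\Null(M),$ then $mM+T$ is ample for $m \gg 0.$
\end{lem}
\begin{proof}
Since $M$ is big, we can write $m_{0}M+T \sim_{\QQ} H+F$ for some $m_{0},$ with $H$ ample and $F$ effective. For $m \geq m_{0}$ the divisor $mM+T$ is positive on every curve outside $\Supp F.$ For $m \gg 0$ it is also positive on the components of $F$ and has positive square, so Nakai's criterion applies.
\end{proof}

The next statement is a form of Artin's argument in \cite{Art}.

\begin{prop}
\label{semiample}
Assume that $M$ is integral, and that $\OO_{V}(M)$ has finite order for every effective divisor $V$ supported on a connected component of $\Null(M).$ Then $M$ is semiample.
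\end{prop}
\begin{proof}
Let $W$ be given by (i) of Lemma \ref{numer} for $\Null(M).$ By Lemma \ref{ample} the divisor $mM-W$ is ample for $m \gg 0,$ so the stable base locus of $M$ lies in $\Null(M).$

Choose a multiple $V$ of $W$ for which $-V-K_{Y}$ is positive on the curves of $\Null(M).$ Lemma \ref{ample} and Kodaira vanishing give $H^{1}(\OO_{Y}(mM-V))=0$ for $m \gg 0.$ If $m$ is also sufficiently divisible, then $\OO_{V}(mM)$ has a nowhere vanishing section, and this section lifts to $Y.$ Hence the stable base locus is disjoint from $\Null(M)$ as well.
\end{proof}

\subsection{Uniform freeness}
The following lemma is the source of the bounds in our construction.

\begin{lem}
\label{uniform}
Let $\sigma:Y \rightarrow \PP^{2}$ be a birational morphism. There is an integer $e \geq 1$ such that $|T+eh|$ is basepoint free for every nef integral divisor $T$ on $Y.$
\end{lem}
\begin{proof}
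We have $\Null(h)=\Exc(\sigma).$ As in the preceding proof, there are an effective exceptional divisor $V$ and an integer $e_{0} \geq 1$ for which $e_{0}h-V-K_{Y}$ is ample. Kodaira vanishing for $T+jh-V$ and (i) of Corollary \ref{exc} imply that $H^{i}(\OO_{Y}(T+jh))=0$ whenever $i>0$ and $j \geq e_{0}.$ By Theorem \ref{lipman}, the sheaf $\sigma_{\ast}\OO_{Y}(T)$ is therefore $(e_{0}+2)$-regular. Its twist by $e=e_{0}+2$ is globally generated (Theorem 1.8.3 in \cite{Laz}), and the pullback of this twist surjects onto $\OO_{Y}(T+eh).$
\end{proof}

\section{The Osculating Rational Curve}
\label{constr}
Throughout this section, $\beta:X \rightarrow \PP^{2}$ is a birational morphism and $L$ is a line bundle on $X$ such that
\begin{equation}
\label{hyp}
d:=-L \cdot h>0 \quad \textnormal{and} \quad -L \textnormal{ is not pseudoeffective.}
\end{equation}
We keep the name $L$ for its pullback to any blow-up of $X.$ Our aim is to prove the following.

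\begin{thm}
\label{heart}
There is a birational morphism $S \rightarrow X,$ a $\QQ$-divisor $\Phi_{S}$ on $S$ which is $\QQ$-linearly equivalent to a positive multiple of $L,$ and a big and semiample $\QQ$-divisor $M$ on $S$ with $\Supp \Phi_{S} \subset \Null(M).$
\end{thm}

\subsection{Making the poles negative}
This is the only step in which the second condition in (\ref{hyp}) is used.

\begin{prop}
\label{poles}
There is a birational morphism $\pi:Y \rightarrow X$ such that $L \sim_{\QQ} P-Q$ on $Y,$ where $P$ and $Q$ are effective $\QQ$-divisors with the following properties.
\begin{itemize}
\item[(i)] The support of $P$ is all of $\Exc(\sigma),$ where $\sigma=\beta \circ \pi.$
\item[(ii)] The support $\Theta$ of $Q$ is a negative configuration containing a curve $\Gamma$ with $h \cdot \Gamma \geq 2.$
\end{itemize}
\end{prop}

The divisors $P$ and $Q$ are allowed to have common components.

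\begin{proof}
Let $E$ be the reduced divisor with support $\Exc(\beta).$ Fix a rational $\eta>0$ so small that, for $L'=L-\eta E,$ the class $-L'$ is still not pseudoeffective. Put $M_{t}=-L'+tE.$ Since $-L'$ differs from $dh$ by an exceptional class, $M_{t}$ is big for $t \gg 0.$ Hence there is a real number $t_{0}>0$ such that $M_{t}$ is big exactly for $t>t_{0},$ and $v(t):=\vol(M_{t})$ tends to $0$ as $t$ decreases to $t_{0}.$

For rational $t>t_{0},$ let $M_{t}=A_{t}+N_{t}$ be the Zariski decomposition. Fix a rational $t_{1}>t_{0}.$ When $t_{0}<t<t_{1},$ the Hodge index theorem gives
$$v(t)+(t_{1}-t)A_{t} \cdot E=A_{t} \cdot M_{t_{1}} \geq A_{t} \cdot A_{t_{1}} \geq \sqrt{v(t)v(t_{1})},$$
and consequently
$$L' \cdot A_{t}=tA_{t} \cdot E-v(t) \geq \frac{t}{t_{1}-t}\Bigl(\sqrt{v(t)v(t_{1})}-v(t)\Bigr)-v(t).$$
The right side is positive for $t$ close to $t_{0}.$ Fix such a $t$ and write $A=A_{t},$ $N=N_{t}.$ Then $A$ is nef and big, $L' \cdot A>0,$ and $N$ is supported on $\Lambda:=\Null(A).$

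Let $W_{\Lambda}$ be given by (i) of Lemma \ref{numer} for $\Lambda,$ and put $A_{\epsilon}=A-\epsilon W_{\Lambda}.$ For $z \in \mathbb{R}$ and an $\mathbb{R}$-divisor $G$ supported on $\Lambda,$ set
$$q_{\epsilon}(z,G)=-z^{2}(L' \cdot A_{\epsilon})+2z(A_{\epsilon} \cdot G)+G^{2}.$$
The quadratic form $q_{0}$ is negative definite. We may therefore fix a small rational $\epsilon>0$ such that $q_{\epsilon}$ is negative definite and, by Lemma \ref{ample}, $A_{\epsilon}$ is ample.

Write $tE-N-\epsilon W_{\Lambda}=P_{0}-Q_{0}$ with $P_{0}$ and $Q_{0}$ effective and without common components. Then $\Supp P_{0} \subset E,$ $\Supp Q_{0} \subset \Lambda,$ and
$$L' \sim_{\QQ} P_{0}-Q_{0}-A_{\epsilon}.$$
Choose $k>0$ such that $kP_{0}$ is integral and $kA_{\epsilon}$ is twice a very ample divisor. A general $\Gamma_{0} \in |kA_{\epsilon}|$ is a smooth curve with $h \cdot \Gamma_{0} \geq 2$ which meets $E \cup \Lambda$ transversally at smooth points.

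Each point of $\Gamma_{0} \cap \Supp P_{0}$ lies on a single component of $kP_{0},$ say with coefficient $a.$ At that point we blow up $a$ times in succession along $\Gamma_{0}.$ The new curves have coefficients $a-1,\dots,1,0$ in the pullback of $kP_{0}-\Gamma_{0}.$ Let $\pi:Y \rightarrow X$ be the composite of all these blow-ups and let $\Gamma$ be the strict transform of $\Gamma_{0}.$ Then
$$\pi^{\ast}(kP_{0}-\Gamma_{0})=P_{1}-\Gamma$$
with $P_{1}$ effective and exceptional, and $\pi$ is an isomorphism near $\Supp Q_{0}.$ Put
$$P=\tfrac{1}{k}P_{1}+\eta\,\pi^{\ast}E, \qquad Q=Q_{0}+\tfrac{1}{k}\Gamma.$$
All the centers lie over $E,$ so (i) holds. For (ii), observe that
$$\Gamma^{2}=\Gamma_{0} \cdot (\Gamma_{0}-kP_{0})=-k\,\Gamma_{0} \cdot (L'+Q_{0}) \leq -k^{2}(L' \cdot A_{\epsilon}).$$
Thus $(\frac{z}{k}\Gamma+G)^{2} \leq q_{\epsilon}(z,G)$ for all $G$ supported on $\Supp Q_{0},$ and $\Theta$ is negative definite.
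\end{proof}

\subsection{Choice of the curve}
\label{choice}
Fix the data of Proposition \ref{poles}. We make the following choices, in this order.
\begin{itemize}
\item[(a)] $W$ is a divisor with support $\Theta$ as in (i) of Lemma \ref{thick}, and $w \geq 2$ is an integer bounding its coefficients.
\item[(b)] $T=mh+T_{0}$ is a nef divisor of degree zero on every curve of $\Theta,$ where $m \geq 1$ is an integer and $T_{0}$ is an effective integral divisor supported on $\Theta.$ It is obtained by applying (ii) of Lemma \ref{numer} to $h.$ The set $\Theta_{1}:=\Supp T_{0}$ contains every non-exceptional curve of $\Theta.$
\item[(c)] $e$ is as in Lemma \ref{uniform}, $r$ is the number of points of $\sigma(\Exc(\sigma)),$ and
$$s=e(h \cdot \Theta), \qquad \delta=sw+r.$$
\item[(d)] $R$ is the exceptional $\QQ$-divisor $\sigma^{\ast}\sigma_{\ast}Q-Q,$ so that $dh \sim_{\QQ} Q+R.$ We choose an integer $b$ so large and divisible that $c:=b-\delta/d$ is positive, that
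$$P':=cP-\tfrac{\delta}{d}R$$
is effective, and that $Q':=bQ$ is integral with all of its nonzero coefficients at least $\delta^{2}.$ This is possible because $\Supp P=\Exc(\sigma).$ We then have
\begin{equation}
\label{class}
cL \sim_{\QQ} \delta h+P'-Q'.
\end{equation}
\item[(e)] $\ell \geq \delta$ is an integer with $\delta(\ell T+eh) \cdot h>e(h \cdot Q').$
\end{itemize}

By Lemma \ref{uniform}, the system $|\ell T+eh|$ is basepoint free. Let $C$ be a general member. Its degree on a curve $G \subset \Theta$ is $e(h \cdot G).$ Hence $C$ is disjoint from the exceptional curves of $\Theta,$ and by Bertini's theorem it meets $\Theta$ transversally in $s$ smooth points $q_{1},\dots,q_{s},$ none of which lies on $\Exc(\sigma).$ These points depend on $\ell,$ but their number does not, and this is why $\ell$ could be chosen last.

We identify $Y-\Exc(\sigma)$ with its image in $\PP^{2}.$

\begin{lem}
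\label{curve}
There is a rational curve $D \in |\delta h|$ such that
\begin{itemize}
\item[(i)] $D$ is disjoint from $\Exc(\sigma)$;
\item[(ii)] $D$ is smooth away from one point $o \in \Gamma,$ at which it has a single branch;
\item[(iii)] $D$ meets $\Theta$ transversally at each $q_{i},$ and the schemes $D \cap W$ and $C \cap W$ coincide at $q_{i}.$
\end{itemize}
\end{lem}
\begin{proof}
Let $\Pi \subset \PP^{2}$ consist of $q_{1},\dots,q_{s}$ and the $r$ points of $\sigma(\Exc(\sigma)).$ Since $\sigma(\Gamma)$ is not a line, it has a point $o$ which lies on no line joining two points of $\Pi$ and on none of the tangent lines to $C$ at the $q_{i}.$ Choose affine coordinates $(x,y)$ such that the lines $x=\textnormal{const}$ pass through $o$ and the line at infinity avoids $\Pi.$ The points of $\Pi$ then have distinct $x$-coordinates, and near $q_{i}=(x_{i},y_{i})$ the divisor $C$ is the graph of a holomorphic function $\varphi_{i}(x).$

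Require a polynomial $p(x)$ to be congruent to $\varphi_{i}$ modulo $(x-x_{i})^{w}$ for each $i,$ and to take, at the $x$-coordinate of each remaining point of $\Pi,$ a prescribed value different from the $y$-coordinate of that point. These are $sw+r=\delta$ interpolation conditions, so they are satisfied by a monic $p$ of degree $\delta.$ The closure $D$ of the graph of $p$ satisfies (i) and (ii).

Since $w \geq 2,$ the curve $D$ is tangent to $C$ at $q_{i},$ and hence transversal to $\Theta.$ If $w_{i} \leq w$ is the coefficient of $W$ at $q_{i},$ the two schemes in (iii) have local ideals
$$\bigl(y-p(x),(x-x_{i})^{w_{i}}\bigr) \quad \textnormal{and} \quad \bigl(y-\varphi_{i}(x),(x-x_{i})^{w_{i}}\bigr),$$
which are equal.
\end{proof}

Note that $D \not\subset \Theta,$ because $D^{2}>0.$ By (\ref{class}), the $\QQ$-divisor $\Phi:=D+P'-Q'$ is $\QQ$-linearly equivalent to $cL.$

\subsection{Separating zeros from poles}
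The singular point of $D$ was placed on $\Theta$ so that resolving it creates no new zeros.

\begin{lem}
\label{separate}
There is a birational morphism $\rho:S \rightarrow Y$ such that
$$\Phi_{S}:=\rho^{\ast}\Phi=\widetilde{D}+\Phi^{+}-\Phi^{-},$$
where $\widetilde{D}$ is the strict transform of $D$ and the following hold.
\begin{itemize}
\item[(i)] $\widetilde{D},$ $\Phi^{+}$ and $\Phi^{-}$ are effective with pairwise disjoint supports.
\item[(ii)] $\Phi^{+}$ is exceptional over $\PP^{2}.$ The support of $\Phi^{-}$ lies in $\rho^{-1}(\Theta)$ and contains the strict transform of every non-exceptional curve of $\Theta.$
\item[(iii)] $\widetilde{D}$ is a smooth rational curve with $\widetilde{D}^{2}<0.$
\item[(iv)] Write $\rho^{\ast}D=\widetilde{D}+F+F',$ where $F$ is the part contracted to $q_{1},\dots,q_{s}.$ Then $F'$ is supported on $\rho^{-1}(\Theta_{1}),$ and $F \cdot \widetilde{D}=e(h \cdot Q').$
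\end{itemize}
\end{lem}
\begin{proof}
The positive and negative parts of $P'-Q'$ meet in finitely many points of $\Exc(\sigma).$ After clearing denominators, we principalize the sum of their ideals by blowing up over these points. This makes the positive and negative parts of the pullback disjoint. It changes nothing near $D,$ where $\Phi=D-Q'.$

We next blow up points of $D.$ Suppose that at some stage the pullback of $D-Q'$ is $D_{j}-Q_{j},$ where $D_{j}$ is the strict transform of $D$ and $Q_{j}$ is effective and integral. Let $y \in D_{j}$ be a point at which
\begin{equation}
\label{mult}
\mu:=\mult_{y}D_{j} \leq \mult_{y}Q_{j}.
\end{equation}
After blowing up $y,$ the new curve has coefficient $\mult_{y}Q_{j}-\mu$ in $Q_{j+1}.$ Thus $Q_{j+1}$ is again effective, and
$$D_{j+1} \cdot Q_{j+1}=D_{j} \cdot Q_{j}-\mu^{2}.$$

We begin by resolving $D$ at $o.$ If $\mu_{1},\dots,\mu_{l} \geq 2$ are the successive multiplicities, then
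$$\sum \mu_{i} \leq \sum \mu_{i}(\mu_{i}-1)=(\delta-1)(\delta-2)<\delta^{2}.$$
We have $\mult_{o}Q' \geq \delta^{2},$ and each later center lies on the curve created just before it. By induction, the right side of (\ref{mult}) at the $i$-th center is at least $\delta^{2}-\mu_{1}-\dots-\mu_{i-1},$ which exceeds $\mu_{i}.$ So (\ref{mult}) holds throughout the resolution.

Once $D_{j}$ is smooth, (\ref{mult}) holds at every point of $D_{j} \cap Q_{j}.$ We blow up such points until none is left, which happens because $D_{j} \cdot Q_{j}$ drops by one each time. This defines $\rho$ and proves (i) and (ii). By (i),
$$\widetilde{D}^{2}=\Phi_{S} \cdot \widetilde{D}=cL \cdot \delta h=-cd\delta<0,$$
which gives (iii).

All the centers on $D$ lie over $D \cap \Theta,$ and this set is contained in $\Theta_{1}$ because $D$ avoids $\Exc(\sigma).$ Finally, the number of blow-ups over $q_{i}$ is the coefficient of $Q'$ at $q_{i},$ and each of them contributes 1 to $F \cdot \widetilde{D}.$ The sum of these coefficients is $C \cdot Q'=e(h \cdot Q').$
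\end{proof}

\subsection{The contraction}
Define
$$M_{1}=\rho^{\ast}C-F.$$
The next lemma says that the obstruction along $\Theta$ has been cancelled.

\begin{lem}
\label{trivial}
If $V$ is an effective divisor supported on $\rho^{-1}(\Theta)$ and disjoint from $\widetilde{D},$ then $\OO_{V}(M_{1})$ is trivial.
\end{lem}
\begin{proof}
Choose $j$ with $V \leq j\rho^{\ast}W,$ so that $\rho$ restricts to a morphism $V \rightarrow jW.$ Let $D^{\circ}$ be the part of the Cartier divisor $D|_{jW}$ supported at $q_{1},\dots,q_{s}.$ By (iii) of Lemma \ref{curve}, the line bundles $\OO_{jW}(D^{\circ})$ and $\OO_{jW}(C)$ have the same restriction to $W.$ By the choice of $W,$ they are isomorphic.

It remains to see that $\OO_{jW}(D^{\circ})$ pulls back to $\OO_{V}(F).$ Cover $jW$ by the open set $U_{1}$ obtained by removing the points of $D \cap \Theta$ other than the $q_{i},$ and the open set $U_{2}$ obtained by removing the $q_{i}.$ Then $\OO_{jW}(D^{\circ})$ is glued from $\OO(D)$ on $U_{1}$ and $\OO$ on $U_{2}$ by means of the canonical section of $\OO(D).$

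On $V \cap \rho^{-1}(U_{1})$ the canonical section of $\OO(\widetilde{D}+F')$ vanishes nowhere, so it identifies $\OO(F)$ with $\rho^{\ast}\OO(D).$ On $V \cap \rho^{-1}(U_{2})$ the canonical section of $\OO(F)$ identifies $\OO$ with $\OO(F).$ These identifications respect the gluing because $\rho^{\ast}D=\widetilde{D}+F+F'.$
\end{proof}

\begin{lem}
\label{nef}
The divisor $M_{1}$ is nef and big, and $M_{1} \cdot \widetilde{D}>0.$ Every curve of $\Null(M_{1})$ either lies in $\rho^{-1}(\Theta_{1}),$ or is disjoint from $\rho^{-1}(\Theta_{1})$ and exceptional over $\PP^{2}.$
\end{lem}
\begin{proof}
Since $\rho^{\ast}D \sim \delta h,$ we have
$$M_{1} \sim (\ell m+e-\delta)h+\ell\rho^{\ast}T_{0}+\widetilde{D}+F',$$
and the coefficient of $h$ is positive. Thus $M_{1}$ is big. If $G$ is a curve not contained in $\rho^{-1}(\Theta_{1}) \cup \widetilde{D},$ the same formula shows that $M_{1} \cdot G \geq 0,$ with equality only if $h \cdot G=0$ and $G$ is disjoint from $\rho^{-1}(\Theta_{1}).$

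By (iv) of Lemma \ref{separate} and the choice of $\ell,$
$$M_{1} \cdot \widetilde{D}=\delta(\ell T+eh) \cdot h-e(h \cdot Q')>0.$$

Finally, let $G \subset \rho^{-1}(\Theta_{1}).$ If $G$ is disjoint from $\widetilde{D},$ then $M_{1} \cdot G=0$ by Lemma \ref{trivial}. This includes the strict transforms of the curves of $\Theta_{1},$ by (i) of Lemma \ref{curve} and (i) and (ii) of Lemma \ref{separate}. Otherwise $G$ is contracted by $\rho,$ so that $M_{1} \cdot G=-F \cdot G.$ This number equals $\widetilde{D} \cdot G$ if $G$ lies over some $q_{i},$ and is zero if not.
\end{proof}

\textit{Proof of Theorem \ref{heart}:} By Lemma \ref{separate}, the union $\widetilde{D} \cup \Supp \Phi^{+}$ is a negative configuration. Applying (ii) of Lemma \ref{numer} to it, we obtain a nef and big $\QQ$-divisor $M=M_{1}+Z$ of degree zero on its curves. The support of $Z$ contains $\widetilde{D}$ by Lemma \ref{nef}, and it is disjoint from $\Phi^{-}.$ Lemma \ref{trivial} then shows that $M$ has degree zero on the components of $\Phi^{-}$ too. Hence $\Supp \Phi_{S} \subset \Null(M).$

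Let $\Omega$ be a connected component of $\Null(M).$ By (ii) of Lemma \ref{numer}, either $\Omega$ is contained in $\Supp Z,$ or it is disjoint from $\Supp Z$ and contained in $\Null(M_{1}).$ In view of Lemmas \ref{separate} and \ref{nef}, one of the following holds:
\begin{itemize}
\item[(1)] $\Omega=\widetilde{D}$;
\item[(2)] $\Omega$ is exceptional over $\PP^{2}$;
\item[(3)] $\Omega$ lies in $\rho^{-1}(\Theta_{1})$ and is disjoint from $\Supp Z,$ hence from $\widetilde{D}.$
\end{itemize}
Choose an integer $a>0$ such that $aZ$ is integral, and let $V$ be an effective divisor supported on $\Omega.$ Then $\OO_{V}(aM)$ is trivial: this follows from (ii) of Lemma \ref{thick} in case (1), from (ii) of Corollary \ref{exc} in case (2), and from Lemma \ref{trivial} in case (3). By Proposition \ref{semiample}, $M$ is semiample. \hfill \qedsymbol

\section{Proofs of the Main Results}
\subsection{Arbitrary line bundles}
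We first justify the reformulations given in the introduction.

\begin{lem}
\label{forms}
Let $L$ be a line bundle on a projective variety $X.$ For a curve $B \subset X,$ the following are equivalent.
\begin{itemize}
\item[(i)] $B$ is a torsion curve for $L.$
\item[(ii)] $B$ is the image of a complete curve in $L^{\times}.$
\item[(iii)] $B$ is contained in the support of a coherent sheaf $\mathcal{F}$ with $\mathcal{F} \otimes L \simeq \mathcal{F}.$
\end{itemize}
In that case $\mathcal{F}$ can be taken to have support exactly $B.$
\end{lem}
\begin{proof}
Let $\nu:\widetilde{B} \rightarrow X$ be the normalization map. If $\nu^{\ast}L$ has order $a,$ then it becomes trivial on a cyclic \'{e}tale cover of $\widetilde{B},$ which therefore lifts to $L^{\times}.$ Moreover $\mathcal{F}=\bigoplus_{i=0}^{a-1}\nu_{\ast}\nu^{\ast}L^{\otimes i}$ satisfies (iii). Conversely, (ii) implies that $\nu^{\ast}L$ is trivial on a finite cover of $\widetilde{B},$ and taking norms gives (i). Given (iii), the quotient of $\nu^{\ast}\mathcal{F}$ by its torsion is a nonzero vector bundle isomorphic to its twist by $\nu^{\ast}L,$ and taking determinants gives (i).
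\end{proof}

\textit{Proof of Theorem A:} (i) The pushforward of a pseudoeffective class under a birational morphism is pseudoeffective, so the hypothesis persists on any blow-up of $X.$ We may thus assume that there is a birational morphism $\beta:X \rightarrow \PP^{2}.$ If $L \cdot h=0,$ then $L$ is trivial off $\Exc(\beta),$ and we take $\overline{X}=\PP^{2}$ and $\Sigma=\beta(\Exc(\beta)).$

Otherwise (\ref{hyp}) holds for $L$ or for $-L,$ and Theorem \ref{heart} applies. A large multiple of $M$ defines a birational morphism from $S$ to a normal projective surface $\overline{X}.$ It contracts $\Null(M)$ to a finite set $\Sigma$ and identifies $S-\Null(M)$ with $\overline{X}-\Sigma.$ This open set maps birationally to $X,$ and $L$ has finite order on it because it is disjoint from $\Supp \Phi_{S}.$

(ii) Let $X^{\circ} \subset X$ be a dense open set over which $u$ is an isomorphism, and let $\Pi \subset X^{\circ}$ be finite. By Bertini's theorem, a general hypersurface section of $\overline{X}$ of large degree through $u^{-1}(\Pi)$ is integral, avoids $\Sigma,$ and meets $u^{-1}(X^{\circ}).$ It maps birationally onto a torsion curve containing $\Pi.$ \hfill \qedsymbol

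\medskip

\textit{Proof of Theorem B:} Lemma \ref{forms} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). By Lemma \ref{forms} and the action of $\mathbb{G}_{m}$ on $L^{\times},$ it suffices to find a torsion curve through a general point of the surface $X.$ If neither $L$ nor $-L$ is pseudoeffective, Theorem A provides one. We may therefore suppose that $L$ is pseudoeffective, with Zariski decomposition $A+N.$

A curve of degree zero for $L$ which is not a component of $N$ has degree zero for $A$ and is disjoint from $N.$ There are infinitely many such curves and $\Pic(X)$ has finite rank, so they satisfy a linear relation. We obtain nonzero effective divisors $F_{0} \sim F_{1}$ without common components, both disjoint from $N,$ with $A \cdot F_{0}=0.$ The class $F_{0}$ is nef, and all but finitely many members of the pencil spanned by $F_{0}$ and $F_{1}$ are disjoint from $N.$

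Recall that numerical and $\QQ$-linear equivalence agree on $X.$ If $A \sim_{\QQ} 0,$ then $L$ has finite order on those members. If not, the Hodge index theorem shows that $A$ is a multiple of $F_{0}$ and that $F_{0}^{2}=0.$ The pencil is then basepoint free, so $F_{0}$ is trivial on each member, and we reach the same conclusion. \hfill \qedsymbol

\medskip

Proposition C follows at once from Theorems A and B.

\subsection{The canonical bundle}
We use one property of very general points. Any nine of them lie on a smooth cubic containing none of the others, and the Picard group of the blow-up at those nine points injects into that of the cubic. Indeed, each nonzero class restricts nontrivially for nine general points of a given smooth cubic, and there are only countably many classes.

\medskip

\textit{Proof of Theorem D:} (i) For $n \leq 8$ the class $-K_{X_{n}}$ is ample. For $n=9$ it is the class of the strict transform $C$ of the cubic. By the property above, $K_{X_{9}}$ has infinite order on $C,$ and no curve is disjoint from $C.$ Thus $K_{X_{9}}$ has negative degree on every other curve, and it has no torsion curves.

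(ii) The canonical class of a rational surface is not pseudoeffective, so by Theorem A it is enough to prove the same for $-K_{X_{n}}.$ By pushing forward, we reduce to $n=10.$

Let $C_{i} \subset X_{10}$ be the strict transform of the cubic through all the points but the $i$-th. Then $C_{i}^{2}=K_{X_{10}} \cdot C_{i}=0,$ and $C_{i} \cdot C_{j}=1$ for $i \neq j.$ Hence $H=\sum C_{i}$ is nef, with $H \cdot C_{i}=9$ and $H^{2}=90.$ A curve $G$ with $H \cdot G=0$ would be disjoint from all the $C_{i}.$ It could not be the tenth exceptional curve, which meets $C_{1},$ so its image in $X_{9}$ would be a curve disjoint from the cubic. We have seen that there is none. Therefore $H$ is ample. Since $K_{X_{10}} \cdot H=0$ and $K_{X_{10}}$ is not numerically trivial, $-K_{X_{10}}$ is not pseudoeffective.

The final assertion of the theorem follows from Lemma \ref{forms}. \hfill \qedsymbol

\begin{thebibliography}{IZZ}
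\bibitem[Art]{Art} M. Artin, \textit{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.
\bibitem[Ben]{Ben} O. Benoist, \textit{The resultant divisor is negative}, preprint, arXiv:2601.11474.
\bibitem[BO]{BO} A. Bondal and D. Orlov, \textit{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.
\bibitem[IZZ]{IZZ} D. Ito, M. R. Zeng and X. Zeng, \textit{Tensor-generating line bundles on toric varieties}, preprint, arXiv:2610.22279.
\bibitem[Laz]{Laz} R. Lazarsfeld, \textit{Positivity in Algebraic Geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.
\bibitem[Lip]{Lip} J. Lipman, \textit{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'{E}S \textbf{36} (1969), 195--279.
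\bibitem[MB]{MB} L. Moret-Bailly, \textit{Groupes de Picard et probl\`{e}mes de Skolem I}, Ann. Sci. \'{E}cole Norm. Sup. (4) \textbf{22} (1989), 161--179.
\end{thebibliography}
\end{document}
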